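\documentclass[onecolumn,aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Ob}{\mathscr{O}}
\newcommand{\Pb}{\mathscr{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Obs}{\mathbf{Obs}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Stable geometry from quantum temporal correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fullwood and Vedral proved that the two-time correlations of a space of observables form a state-independent inner product precisely when the space is spanned by Clifford generators. We extend their theorem to correlations which match the inner product of $\R^d$ only up to an error $\eps<1$. Any two finite-dimensional systems of this kind admit a joint state whose spatial correlations are Euclidean, up to a sign, with the same error $\eps$, and this is optimal. Each system also encodes the irreducible Clifford representation, up to recorded reflections of the axes, with error $\sqrt{6\eps}$. These bounds come from an index theorem, and depend neither on $d$ nor on the Hilbert space dimension. The observables themselves lie within $O(d\eps)$ of Clifford generators, and we show that here no bound independent of $d$ tends to zero with $\eps$, even if the system may be enlarged. Finally, we classify the exact case without assuming state independence.
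\end{abstract}

\maketitle

\section{Introduction}
If the spin of a qubit is measured along one direction and then along another, the expected product of the outcomes is the cosine of the angle between them, whatever the initial state \cite{BTCV,Fritz}. Fullwood and Vedral \cite{FV} read this as a way for geometry to arise from correlations in time, and they proved a converse: a space of observables whose two-time correlation function is a state-independent inner product must be spanned by generators of a Clifford algebra. Their hypothesis is an exact identity, however, and so it says nothing about a probe with even a small imperfection. In this work we ask what approximately Euclidean correlations imply.

Approximate Clifford relations have been studied in other settings, with bounds that deteriorate as the number $d$ of generators grows. Chao, Reichardt, Sutherland and Vidick \cite{CRSV} round almost independent qubits to independent ones in operator norm, at a cost linear in their number, and show that under a pairwise hypothesis this loss is necessary. Tsirelson's realization of inner products as spatial correlations \cite{Tsirelson} has robust converses \cite{Slofstra}. The recent one by Kulpe, Malavolta, Schmidt and Walter \cite{KMSW} covers the whole sphere of observables, with mean squared error $O(d\eps)$. (These converses are device independent and concern a single state, so their hypotheses differ from ours.) Uniform stability is known for finite-dimensional $C^*$-algebras \cite{MV}, but it requires control of the entire unit ball of the algebra, rather than of the generators alone.

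We show that approximately Euclidean temporal correlations force Euclidean spatial correlations, as well as an encoded Clifford representation, with no dependence on $d$ at all. We then prove a quantitative form of the theorem of Ref.~\cite{FV}, show that its dependence on $d$ cannot be removed, and finally dispense with state independence in the exact case.

\section{Four mathematical theorems}
All quantum systems are finite-dimensional, $\Obs(A)$ denotes the Hermitian operators on the Hilbert space $\HH_A$ of a system $A$, and $\norm{\cdot}$, $\norm{\cdot}_1$, $\norm{\cdot}_2$ are the operator, trace and Hilbert--Schmidt norms. Let $\Ob=\sum_i\lambda_iP_i$ be a spectral decomposition with distinct $\lambda_i$. The \emph{two-time correlation function} for a measurement of $\Ob$ followed by $\Pb$, starting from the state $\rho$, is
\[
\E_\rho(\Ob,\Pb)=\sum_i\lambda_i\Tr[P_i\rho P_i\Pb]\, .
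\]
By a \emph{probe} we mean a real linear map $X:\R^d\to\Obs(A)$, and we write $X_j=X(e_j)$. For $0\le\eps<1$, we call $X$ \emph{$\eps$-Euclidean} if
\begin{equation}\label{eq:def}
\big|\E_\rho(X(x),X(y))-x\cdot y\big|\le\eps|x||y|
\end{equation}
for all states $\rho$ and all $x,y\in\R^d$.

A probe $\Gamma$ is \emph{Clifford} if $\Gamma_j\Gamma_k+\Gamma_k\Gamma_j=2\delta_{jk}\one$, and its image is then called a \emph{$\gamma$-space}. For each $d$ we fix an irreducible Clifford probe $\gamma$ on a space $S$ of dimension $2^{\lfloor d/2\rfloor}$. Every Clifford probe is unitarily equivalent to a direct sum of copies of $\pm\gamma$. In this language, the theorem of Ref.~\cite{FV} says that a probe is $0$-Euclidean if and only if it is Clifford. We can now state our main theorem.

\begin{theorem}\label{T1}
Let $X:\R^d\to\Obs(A)$ be $\eps$-Euclidean.
\begin{enumerate}
\item[(i)] For every $\eps$-Euclidean probe $Y:\R^d\to\Obs(B)$, there are a state $\omega$ on $\HH_A\otimes\HH_B$ and a sign $\eta$, with $\eta=1$ if $d$ is even, such that
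\[
\big|\Tr[\omega\,X(x)\otimes Y(y)]-\eta\,x\cdot y\big|\le\eps|x||y|\qquad\text{for all }x,y\in\R^d\, .
\]
\item[(ii)] There are diagonal orthogonal matrices $R_I$, indexed by $I\subseteq\{1,\dots,d\}$, an auxiliary space $F$, and an isometry $W:S\to\CC^{2^d}\otimes\HH_A\otimes F$ such that for all $x\in\R^d$,
\[
\norm{\widetilde X(x)W-W\gamma(x)}\le\sqrt{6\eps}\,|x|\, ,\qquad\text{where}\quad \widetilde X(x)=\sum_I|I\rangle\langle I|\otimes X(R_Ix)\otimes\one_F\, .
\]
\end{enumerate}
\end{theorem}

The bound in (i) is optimal for every $d$ and $\eps$, as one sees from $X=Y=\sqrt{1-\eps}\,\gamma$. The sign is needed already for two qubits with their Pauli probes, where $\omega$ is the singlet. We stress that $A$ and $B$ are unrelated, and need not have the same dimension. Statement (ii) says that any state of $\lfloor d/2\rfloor$ qubits can be encoded so that $X$ acts on it nearly as $\gamma$ does, once the axes are reflected according to a record $I$ produced by the encoder. Such reflections leave the metric unchanged.

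One may also ask for a Clifford probe which is close to $X$ on all of $\HH_A$. The next theorem provides one, and at $\eps=0$ it recovers the converse proved in Ref.~\cite{FV}.

\begin{theorem}\label{T2}
If $X$ is $\eps$-Euclidean and $d\eps<1$, then there is a Clifford probe $\Gamma$ on $\HH_A$ such that
\[
\norm{X(x)-\Gamma(x)}\le\frac{\sqrt2\,d\eps}{1-d\eps}\,|x|\qquad\text{for all }x\in\R^d\, .
\]
If $d=4m$ and $\eps\le\pi/m^2$, there is an $\eps$-Euclidean probe with $\max_j\norm{X_j-\Gamma_j}\ge d\eps/(8\pi)$ for every Clifford probe $\Gamma$ on the same space.
\end{theorem}

The best constant in a bound linear in $\eps$ is therefore of order $d$. This still leaves room for a uniform bound of order $\sqrt\eps$, which Theorem~\ref{T1} might lead one to expect. In fact there is no uniform bound tending to zero with $\eps$.

\begin{theorem}\label{T3}
Let $0<\eps<1$ and $d\ge900\lceil20/\eps\rceil^4$. Then there is an $\eps$-Euclidean probe $X:\R^d\to\Obs(A)$ such that
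\[
\max_j\norm{X_j-V^\dagger\Gamma_jV}\ge\frac12
\]
for every Clifford probe $\Gamma$ on any space $\HH$ and every isometry $V:\HH_A\to\HH$.
\end{theorem}

Thus the encoding of Theorem~\ref{T1}(ii) has no counterpart in the opposite direction. Allowing recorded reflections does not help, since $\sum_I|I\rangle\langle I|\otimes\Gamma(R_Ix)$ is again Clifford.

Our last theorem concerns exact correlations. In general $\E_\rho$ fails to be additive in its first argument \cite{FP}, and we determine when this failure is absent.

\begin{theorem}\label{T4}
For a real subspace $\mathfrak S\subseteq\Obs(A)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\E_\rho$ is symmetric on $\mathfrak S$ for every $\rho$.
\item[(b)] $\E_\rho$ is additive in its first argument on $\mathfrak S$ for every $\rho$.
\item[(c)] $[\Ob^2,\Pb]=0$ for all $\Ob,\Pb\in\mathfrak S$.
\item[(d)] $\HH_A$ is an orthogonal sum of $\mathfrak S$-invariant subspaces, on each of which $\mathfrak S$ restricts to a $\gamma$-space or to zero.
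\end{enumerate}
In this case $\E_\rho=\sum_\alpha\Tr[\rho\,\Pi_\alpha]\,g_\alpha$, where the $\Pi_\alpha$ project onto the summands and the $g_\alpha$ are positive semidefinite symmetric bilinear forms which do not depend on $\rho$.
\end{theorem}

In particular, if $\mathfrak S\neq0$ acts irreducibly, then symmetry alone makes it a $\gamma$-space. Bilinearity, definiteness and state independence, all assumed in Ref.~\cite{FV}, are then consequences.

The proofs use the following lemma. We write $\Ob\circ\Pb=(\Ob\Pb+\Pb\Ob)/2$ and $\Delta_\Ob(M)=\sum_iP_iMP_i$.

\begin{lemma}\label{L1}
We have $\E_\rho(\Ob,\Pb)=\Tr[\rho\,\Delta_\Ob(\Ob\circ\Pb)]$. A probe $X$ is $\eps$-Euclidean if and only if
\begin{equation}\label{eq:square}
\norm{X(x)^2-|x|^2\one}\le\eps|x|^2\qquad\text{for all }x\, ,
\end{equation}
and in that case $\norm{X(x)\circ X(y)-(x\cdot y)\one}\le\eps|x||y|$.
\end{lemma}

\begin{proof}
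The formula follows from $P_i(\Ob\circ\Pb)P_i=\lambda_iP_i\Pb P_i$. It gives $\E_\rho(\Ob,\Ob)=\Tr[\rho\,\Ob^2]$, so \eqref{eq:def} implies \eqref{eq:square}. Now assume \eqref{eq:square} and let $x,y$ be unit vectors. Since $4X(x)\circ X(y)=X(x+y)^2-X(x-y)^2$, we have
\[
\norm{X(x)\circ X(y)-(x\cdot y)\one}\le\frac\eps4\big(|x+y|^2+|x-y|^2\big)=\eps\, .
\]
As $\Delta_{X(x)}$ is a unital contraction, \eqref{eq:def} follows.
\end{proof}

\section{A hypothetical model for the emergence of a shared space}
In the toy model of Ref.~\cite{FV}, one observer reconstructs Euclidean space by repeatedly measuring a qubit with a perfect probe. Consider instead two observers, each with a system of unknown dimension and an $\eps$-Euclidean probe.

Each of them can still recover the metric without preparing a state. Fix unit vectors $x,y$, measure $X(x)$ and $X(y)$ alternately, and let $z_k$ be the product of the $k$th pair of outcomes. Then $|z_k|\le1+\eps$. Conditioned on the earlier pairs, the mean of $z_k$ is $\E_\rho(X(x),X(y))$ for the current state $\rho$, and so lies within $\eps$ of $x\cdot y$. The Azuma--Hoeffding inequality gives
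\[
\Pr\Big[\,\Big|\frac1n\sum_{k=1}^nz_k-x\cdot y\Big|\ge\eps+t\,\Big]\le2\exp\Big(-\frac{nt^2}{2(1+\eps)^2}\Big)\, .
\]

These two geometries are so far private, and one may wonder whether a direction of one observer can be matched physically with a direction of the other. Theorem~\ref{T1}(i) says that it can. In the state $\omega$, the correlation between the first observer's outcome along $x$ and the second observer's outcome along $\eta y$ is $x\cdot y$, to the accuracy guaranteed for their own temporal correlations. By Theorem~\ref{T3}, this holds even for probes which are far from every Clifford probe.

\section{Proof of Theorem~\ref{T1}}
We bound an eigenvalue by using an index to force a zero mode of a Dirac operator. This strategy is due to Vafa and Witten \cite{VW}, and it also underlies sharp estimates on spheres \cite{Llarull,Herzlich}. Our operator is a matrix version of Witten's supersymmetric oscillator \cite{Witten}, and we compute its index by a rotation modeled on Atiyah's \cite{Atiyah}.

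Let $q_j$ and $p_j=-i\partial_j$ be the position and momentum operators on vector-valued functions on $\R^d$, and let $\mathcal B$ be the Hilbert space of all $f\in L^2$ for which
\[
\mathcal N(f)=\sum_j\big(\norm{q_jf}^2+\norm{p_jf}^2\big)<\infty\, .
\]
Schwartz functions are dense in $\mathcal B$, and the inclusion $\mathcal B\subset L^2$ is compact. Let $D$ be a linear combination of the $q_j$ and $p_j$ with constant matrix coefficients. It maps even functions to odd functions, and we denote by $\ind D$ the index of
\[
D:\mathcal B_{\rm even}\to L^2_{\rm odd}\, .
\]
We call $D$ \emph{coercive} if $\norm{Df}^2\ge c\,\mathcal N(f)-c'\norm f^2$ on $\mathcal B$ for some $c,c'>0$. By compactness of the inclusion, a coercive operator has finite-dimensional kernel and closed range. Its index is thus defined in $\mathbb Z\cup\{-\infty\}$, and is constant along continuous paths of coercive operators \cite[Theorem IV.5.17]{Kato}.

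Let $X$ and $Y$ be any probes on $A$ and $B$ which are invertible at every $x\ne0$. On functions with values in $\HH_A\otimes\HH_B$ we set
\[
D(X,Y)=X(q)+iY(p)\, ,\qquad X(q)=\sum_j(X_j\otimes\one)q_j\, ,\quad Y(p)=\sum_j(\one\otimes Y_j)p_j\, .
\]
From $[q_j,p_k]=i\delta_{jk}$ we obtain, for Schwartz functions and hence on $\mathcal B$,
\begin{equation}\label{eq:bochner}
\norm{D(X,Y)f}^2=\norm{X(q)f}^2+\norm{Y(p)f}^2-\Big\langle f,\sum_jX_j\otimes Y_j\,f\Big\rangle\, .
\end{equation}
Both $X(x)^2$ and $Y(x)^2$ are at least a positive multiple of $|x|^2\one$. Using this pointwise in the first term, and after a Fourier transform in the second, shows that $D(X,Y)$ is coercive.

\begin{claim}\label{C1}
$\ind D(X,Y)+\ind D(X,-Y)=2^{1-d}\dim\HH_A\dim\HH_B$.
\end{claim}

\begin{proof}
The left side is the index of the coercive, symmetric operator
\[
Q=\begin{pmatrix}0&D(X,-Y)\\ D(X,Y)&0\end{pmatrix},
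\]
whose coefficients act on a space of dimension $n=2\dim\HH_A\dim\HH_B$.

Let $\alpha_1,\beta_1,\dots,\alpha_d,\beta_d$ be Clifford generators acting irreducibly on $\CC^{2^d}$. The involutions $i\alpha_j\beta_j$ commute and have one-dimensional joint eigenspaces, and their product $\chi$ anticommutes with all the generators. The operator $Q_0=\sum_j(\alpha_jq_j+\beta_jp_j)$ satisfies
\[
Q_0^2=\sum_j\big(q_j^2+p_j^2+i\alpha_j\beta_j\big)\, ,
\]
so it is coercive. Hermite functions diagonalize $Q_0^2$, and its kernel is spanned by a single Gaussian, which is even. On each other eigenspace, $Q_0$ maps the even part bijectively onto the odd part. Hence $\ind Q_0=1$.

On functions with values in $\CC^n\otimes\CC^{2^d}$, consider the path
\[
Q(\theta)=\cos\theta\;Q\chi+\sin\theta\;Q_0\, ,\qquad0\le\theta\le\pi/2\, .
\]
The anticommutator of $Q\chi$ and $Q_0$ is $[Q_0,Q]\chi$. This is a constant matrix, because the coefficients of $Q$ commute with those of $Q_0$. It follows that
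\[
\norm{Q(\theta)f}^2\ge\cos^2\theta\,\norm{Qf}^2+\sin^2\theta\,\norm{Q_0f}^2-c''\norm f^2\, ,
\]
so every $Q(\theta)$ is coercive. Now $Q(0)$ is a direct sum of $2^d$ copies of $\pm Q$, while $Q(\pi/2)$ is a direct sum of $n$ copies of $Q_0$. Therefore $2^d\ind Q=n$.
\end{proof}

The real matrices of positive determinant form a connected set, so $\ind D(X,Y)$ does not change when $X$ and $Y$ are composed with such matrices. For even $d$ these include minus the identity, and the two indices in Claim~\ref{C1} are equal. In all cases we may thus choose a sign $\eta$, equal to $1$ for even $d$, such that
\begin{equation}\label{eq:positive}
\ind D(X,\eta Y)>0\, .
\end{equation}
(For $Y=\gamma$, integrality of the index shows that $2^{\lfloor d/2\rfloor}$ divides $\dim\HH_A$. This is the bound of Adams, Lax and Phillips \cite{ALP} for spaces of invertible Hermitian matrices.)
\\

\noindent\underline{(i)}: Let $X$ and $Y$ be $\eps$-Euclidean. By Lemma~\ref{L1} they are invertible at every $x\neq0$, so we may choose $\eta$ as in \eqref{eq:positive}. For a real $d\times d$ matrix $C$, let $h(C)$ be the largest eigenvalue of $\eta\sum_{j,k}C_{jk}X_j\otimes Y_k$.

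\begin{claim}\label{C2}
If $\det C\ge0$, then $h(C)\ge(1-\eps)\norm C_1$.
\end{claim}

\begin{proof}
By continuity we may assume $\det C>0$. Write $C=O_1\Sigma O_2^T$ with $O_1,O_2\in SO(d)$ and $\Sigma=\operatorname{diag}(s_1,\dots,s_d)>0$, and put
\[
X'(x)=X(O_1\Sigma^{1/2}x)\, ,\qquad Y'(x)=\eta Y(O_2\Sigma^{1/2}x)\, .
\]
Then $\sum_jX'_j\otimes Y'_j=\eta\sum_{j,k}C_{jk}X_j\otimes Y_k$, and both $X'(x)^2$ and $Y'(x)^2$ are at least $(1-\eps)\sum_js_jx_j^2\,\one$. Since $\ind D(X',Y')=\ind D(X,\eta Y)>0$, there is an $f\in\mathcal B$ with $\norm f=1$ and $D(X',Y')f=0$. Equation \eqref{eq:bochner} and the oscillator bound $q_j^2+p_j^2\ge1$ yield
\[
h(C)\ge\norm{X'(q)f}^2+\norm{Y'(p)f}^2\ge(1-\eps)\sum_js_j\big(\norm{q_jf}^2+\norm{p_jf}^2\big)\ge(1-\eps)\sum_js_j\, .\qedhere
\]
\end{proof}

\begin{claim}\label{C3}
For every $C$, we have $h(C)+\eps\norm C_1\ge\Tr C$.
\end{claim}

\begin{proof}
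For $\det C\ge0$ this follows from Claim~\ref{C2}. Suppose $\det C<0$, and let $s$ be the least singular value of $C$. Write $C=C_0+s\,uv^T$ with $u,v$ unit vectors, $\det C_0=0$ and $\norm{C_0}_1=\norm C_1-s$. Since $\norm{X(u)\otimes Y(v)}\le1+\eps$, Claim~\ref{C2} gives
\[
h(C)\ge(1-\eps)(\norm C_1-s)-(1+\eps)s=(1-\eps)\norm C_1-2s\, .
\]
It remains to show that $\Tr C\le\norm C_1-2s$. In the polar decomposition $C=O|C|$ we have $\det O=-1$, so $Ow=-w$ for some unit vector $w$. Then $\one-(O+O^T)/2\ge2ww^T$, and taking the trace against $|C|$ gives $\norm C_1-\Tr C\ge2w^T|C|w\ge2s$.
\end{proof}

As $\omega$ ranges over all states, the matrices $(\eta\Tr[\omega\,X_j\otimes Y_k])_{jk}$ form a compact convex set with support function $h$. Its sum with the operator norm ball of radius $\eps$ has support function $h+\eps\norm\cdot_1$. By Claim~\ref{C3}, no linear functional separates the identity matrix from this sum. The identity therefore belongs to it, which is statement (i).
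\\

\noindent\underline{(ii)}: We turn the state from (i) into an encoding by an average over Clifford words, much as in teleportation \cite{Teleport}. Apply (i) with $Y(x)=\gamma(x)^T$, and write a purification of $\omega$ as $\sum_b\Psi|b\rangle\otimes|b\rangle$, where $\Psi:S\to\HH_A\otimes F$ and $\norm\Psi_2=1$. Then $\eta\Tr[\Psi^\dagger X_j\Psi\gamma_j]\ge1-\eps$, so that $u_j=\eta X_j\Psi\gamma_j-\Psi$ satisfies
\[
\norm{u_j}_2^2\le(1+\eps)+1-2(1-\eps)=3\eps\, .
\]
Let $\gamma_I$ be the ordered product of the $\gamma_j$ with $j\in I$. Define signs $r_j(I)$ by $\gamma_j\gamma_I\gamma_j=r_j(I)\gamma_I$, and let $R_I=\eta\operatorname{diag}(r_1(I),\dots,r_d(I))$. For any $u:S\to\HH_A\otimes F$, set
\[
W_u=\Big(\frac{\dim S}{2^d}\Big)^{1/2}\sum_I|I\rangle\otimes u\gamma_I\, .
\]
The operator $W_u^\dagger W_v$ commutes with every $\gamma_j$, so it is a scalar, and taking its trace gives $W_u^\dagger W_v=\Tr[u^\dagger v]\,\one$. In particular, $W=W_\Psi$ is an isometry. By the definition of the signs, $\widetilde X_jW=W_{\eta X_j\Psi\gamma_j}\gamma_j$. Expanding $u_j=\sum_au_{ja}v_a$ in a Hilbert--Schmidt orthonormal basis $\{v_a\}$, we find
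\[
\widetilde X(x)W-W\gamma(x)=\sum_jx_jW_{u_j}\gamma_j=\sum_aW_{v_a}\sum_jx_ju_{ja}\gamma_j\, .
\]
The $W_{v_a}$ are isometries with orthogonal ranges, and $\norm{\sum_jz_j\gamma_j}\le|\operatorname{Re}z|+|\operatorname{Im}z|\le\sqrt2|z|$ for $z\in\CC^d$. The squared norm of the right side is thus at most $2\sum_jx_j^2\norm{u_j}_2^2\le6\eps|x|^2$, which completes the proof.

\section{Proof of Theorem~\ref{T2}}
\noindent\underline{Upper bound}: We adapt the sequential block diagonalization of Ref.~\cite{CRSV} so that it controls all directions at once. Let $Z$ be $\delta$-Euclidean with $\delta<1$, and let $G=\operatorname{sign}Z_1$, so that $\norm{G-Z_1}\le\delta$. For $x\perp e_1$, put $Z_\pm(x)=(Z(x)\pm GZ(x)G)/2$. The unital contraction $M\mapsto(M+GMG)/2$ sends $Z_1\circ Z(x)$ to $G\,(|Z_1|\circ Z_+(x))$, so Lemma~\ref{L1} gives $\norm{\,|Z_1|\circ Z_+(x)}\le\delta|x|$. Taking the expectation in an eigenvector of $Z_+(x)$ with eigenvalue of largest modulus, and using $|Z_1|\ge\sqrt{1-\delta}\,\one$, we get
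\[
\norm{Z_+(x)}\le\frac{\delta}{\sqrt{1-\delta}}\,|x|\, .
\]
The same contraction sends $Z(x)^2$ to $Z_+(x)^2+Z_-(x)^2$. Hence $Z_-$ satisfies \eqref{eq:square} on $e_1^\perp$ with constant
\[
\delta'=\delta+\frac{\delta^2}{1-\delta}=\frac\delta{1-\delta}\, .
\]
Moreover $Z_-(x)$ anticommutes with $G$. Replacing $Z(te_1+x)$ by $tG+Z_-(x)$ changes it by at most $\delta'(|t|+|x|)\le\sqrt2\,\delta'|te_1+x|$.

We start from $Z=X$ and repeat this step with $Z_-$ on the remaining coordinates. Both operations used in the step preserve anticommutation with the involutions found earlier. After $k$ steps the constant is $\eps/(1-k\eps)$, which is less than $1$ for $k<d$. After $d$ steps we reach a Clifford probe, and the total change in $X(x)$ is at most $\sqrt2\,d\eps|x|/(1-d\eps)$.
\\

\noindent\underline{Lower bound}: The example is similar to the one used for qubits in Ref.~\cite{CRSV}, but we must check \eqref{eq:square} in every direction. Here let $\gamma$ be the irreducible Clifford probe on $\R^{2m}$, with number operator $N=\sum_{j=1}^m(\one+i\gamma_{2j-1}\gamma_{2j})/2$ and parity $P=(-1)^N$. Write $\gamma=\gamma_++\gamma_-$, where $\gamma_\pm(x)$ changes $N$ by $\pm1$ and has norm $|x|$. For $x,y\in\R^{2m}$, define
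\[
X(x,y)=\gamma_+(x)\otimes e^{i\eps N}+\gamma_-(x)\otimes e^{-i\eps N}+P\otimes\gamma(y)\, .
\]
Since $X(x,0)$ is the conjugate of $\gamma(x)\otimes\one$ by $e^{i\eps N\otimes N}$, its square is $|x|^2\one$, and clearly $X(0,y)^2=|y|^2\one$. Their anticommutator is $\sum_\pm\gamma_\pm(x)P\otimes[e^{\pm i\eps N},\gamma(y)]$. Conjugation by $e^{i\eps N}$ rotates the argument of $\gamma$ through the angle $\eps$, so this anticommutator has norm at most $2\eps|x||y|\le\eps(|x|^2+|y|^2)$. Thus $X$ is $\eps$-Euclidean.

Let $a=\prod_{j=1}^mX(e_{2j},0)$ and $b=\prod_{j=1}^mX(0,e_{2j})$, and let $\Omega$ be the joint vacuum. Each factor of $a$ acquires the phase $e^{i\eps m}$ in $ab\,\Omega$ and no phase in $ba\,\Omega$. Hence $ab\,\Omega=(-1)^me^{i\eps m^2}ba\,\Omega$, and
\[
\norm{ab-(-1)^mba}\ge|e^{i\eps m^2}-1|\ge2\eps m^2/\pi\, .
\]
The corresponding expression vanishes for a Clifford probe $\Gamma$. As $ab$ and $ba$ are each products of $2m$ unitaries, the left side is at most $4m\max_j\norm{X_j-\Gamma_j}$, and the stated bound follows.

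\section{Proof of Theorem~\ref{T3}}
Set $R=\lceil20/\eps\rceil\ge21$ and $L=R^2$, so that $\sqrt d\ge30L$. We first build a probe which is nearly Euclidean on states with few excitations, using a sum of the kind found in the fermionic central limit theorem \cite{Hudson}. We then interpolate slowly to a Clifford probe as the number of excitations grows, in the spirit of Berg's technique \cite{Berg}.

\begin{claim}\label{C4}
There are Hermitian operators $G_{aj}$, for $1\le a\le L$ and $1\le j\le d$, on a finite-dimensional space $K$, such that with $G_a(x)=\sum_jx_jG_{aj}$,
\begin{equation}\label{eq:G}
\Big\|\frac1L\sum_aG_a(x)^2-\one\Big\|\le\frac3R\quad\text{for all unit }x\, ,\qquad\Big\|\sum_j\gamma_j\otimes G_{aj}^T\Big\|\le3\sqrt d\quad\text{for all }a\, .
\end{equation}
\end{claim}

\begin{proof}
Take independent $k\times k$ GUE matrices with entries of variance $1/k$. Haagerup and Thorbj{\o}rnsen \cite[Theorem A and Section 9]{HT} proved that as $k\to\infty$, the norm of any fixed polynomial in these matrices, with fixed matrix coefficients, converges almost surely to its norm in a free semicircular system. We realize the latter on the full Fock space as $\ell_{aj}+\ell_{aj}^\dagger$, where the $\ell_{aj}$ are isometries with orthogonal ranges.

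For a unit vector $x$, the operators $\ell_a(x)=\sum_jx_j\ell_{aj}$ are again isometries with orthogonal ranges. The column $L^{-1/2}(\ell_a(x))_a$ is therefore an isometry, while the column $L^{-1/2}(\ell_a(x)^\dagger)_a$ has norm $1/R$. So the first norm in \eqref{eq:G} has limit at most $2/R+1/R^2<3/R$. The convergence is uniform on the unit sphere, since it holds on a countable dense set and the $\norm{G_{aj}}$ stay bounded. The second norm equals $\norm{\sum_j\gamma_j^T\otimes G_{aj}}$, whose limit is at most $2\norm{\sum_j\gamma_j^T\otimes\ell_{aj}}=2\sqrt d$. Almost every sample thus satisfies \eqref{eq:G} for large $k$.
\end{proof}

Let $T(x):K\to K^{\oplus L}$ be the column $L^{-1/2}(G_a(x))_a$. On $K\oplus K^{\oplus L}$, let $\nu$ be the projection onto the second summand, and let $\Lambda(x)$ be the Hermitian operator with off-diagonal blocks $T(x)$ and $T(x)^\dagger$ and zero diagonal blocks. Since $\Lambda(x)^2=T(x)^\dagger T(x)\oplus T(x)T(x)^\dagger$, we have $-3/R-\nu\le\Lambda(x)^2-\one\le3/R$ for unit $x$. On $(K\oplus K^{\oplus L})^{\otimes L}$, with factors labeled by $g$, define
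\[
N=\sum_g\nu^{(g)}\, ,\qquad Z(x)=\frac1{\sqrt L}\sum_g(-1)^{\nu^{(1)}+\dots+\nu^{(g-1)}}\Lambda^{(g)}(x)\, .
\]
The summands of $Z(x)$ anticommute, so $Z(x)^2=L^{-1}\sum_g\Lambda^{(g)}(x)^2$, and for unit $x$,
\begin{equation}\label{eq:Z}
-\frac3R-\frac NL\le Z(x)^2-\one\le\frac3R\le\frac17\, .
\end{equation}
Put $\theta(n)=\frac\pi2\min(n/R,1)$, $c=\cos\theta(N)$, $s=\sin\theta(N)$ and $P=(-1)^N$. Our probe acts on $\HH_A=(K\oplus K^{\oplus L})^{\otimes L}\otimes S$ by
\[
X(x)=\big(c\circ Z(x)\big)\otimes\one+sP\otimes\gamma(x)\, .
\]

\begin{claim}
$X$ is $\eps$-Euclidean.
\end{claim}

\begin{proof}
Fix a unit vector $x$ and omit it from the notation. We have $Z=Z_\uparrow+Z_\downarrow$, where the two parts raise and lower $N$ by one. Each is a Fourier coefficient of $t\mapsto e^{itN}Ze^{-itN}$, and so has norm at most $\norm Z\le\sqrt{8/7}$. As $\theta$ changes by at most $\pi/(2R)$ between consecutive integers,
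\[
\norm{[Z,c]},\ \norm{[Z,s]}\le\frac\pi R\sqrt{\frac87}\le\frac4R\, .
\]
Let $M=Zc\otimes\one+sP\otimes\gamma$, so that $X=(M+M^\dagger)/2$ and $\norm{X-M}\le2/R$. Since $P$ anticommutes with $Z$,
\[
M^\dagger M-\one=c(Z^2-\one)c\otimes\one+\big(c[Z,s]-s[Z,c]\big)P\otimes\gamma\, .
\]
The operator $c$ vanishes where $N\ge R$, so by \eqref{eq:Z} the first term has norm at most $3/R+R/L=4/R$. The second has norm at most $8/R$. In particular $\norm X\le\norm M\le2$, which gives $\norm{X^2-M^\dagger M}\le8/R$. Altogether $\norm{X^2-\one}\le20/R\le\eps$, and Lemma~\ref{L1} applies.
\end{proof}

Now let $J$ be the inclusion into $\HH_A$ of the subspace $\HH_0=K^{\otimes L}\otimes S$ on which $N=0$, and let $\tau$ be the normalized trace on $\HH_0$. Let $J_{ga}:\HH_0\to\HH_A$ be the isometry which moves the $g$th factor $K$ onto the $a$th summand of $K^{\oplus L}$. Then
\[
A_j:=(Z_j\otimes\one)J=\frac1L\sum_{g,a}J_{ga}G_{aj}^{(g)}\, ,\qquad X_jJ=\frac{1+\cos\theta(1)}2\,A_j\, .
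\]
By \eqref{eq:Z} we have $6/7\le A_j^\dagger A_j\le8/7$, and therefore
\begin{equation}\label{eq:large}
\frac1d\sum_j\tau(A_j^\dagger X_jJ)\ge\frac{1+\cos(\pi/42)}2\cdot\frac67\ge\frac45\, .
\end{equation}

Let $\Gamma$ and $V$ be as in the theorem. Cyclicity of the trace gives
\[
\sum_j\tau(A_j^\dagger V^\dagger\Gamma_jVJ)=\frac1L\sum_{g,a}\tau\Big((VJ_{ga})^\dagger\sum_j\Gamma_j(VJ)G^{(g)}_{aj}\Big)\, .
\]
For the inner product $\tau(u^\dagger v)$ on maps $\HH_0\to\HH$, both $VJ$ and $VJ_{ga}$ are unit vectors. The map $u\mapsto\sum_j\Gamma_juG_{aj}^{(g)}$ has norm $\norm{\sum_j\Gamma_j\otimes G_{aj}^T}$, which is at most $3\sqrt d$ by \eqref{eq:G}, as $\Gamma$ is a sum of copies of $\pm\gamma$. There are $L^2$ pairs $(g,a)$, so
\begin{equation}\label{eq:small}
\Big|\frac1d\sum_j\tau(A_j^\dagger V^\dagger\Gamma_jVJ)\Big|\le\frac{3L}{\sqrt d}\le\frac1{10}\, .
\end{equation}
Comparing \eqref{eq:large} with \eqref{eq:small} yields $\sqrt{8/7}\,\max_j\norm{X_j-V^\dagger\Gamma_jV}\ge7/10$, which proves the theorem.

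\section{Proof of Theorem~\ref{T4}}
\noindent\underline{(a)$\implies$(b)}: This holds because $\E_\rho$ is always linear in its second argument.
\\

\noindent\underline{(b)$\implies$(c)}: Since states separate operators, Lemma~\ref{L1} shows that $(\Ob,\Pb)\mapsto\Delta_\Ob(\Ob\circ\Pb)$ is additive in both arguments on $\mathfrak S$. Its value at $(\Ob,\Ob)$ is $\Ob^2$. Expanding its value at $(\Ob+\Pb,\Ob+\Pb)$, with $M=\Ob\circ\Pb$, we get
\[
\Delta_\Ob(M)+\Delta_\Pb(M)=2M\, .
\]
Both $\Delta_\Ob$ and $\Delta_\Pb$ are orthogonal projections for the Hilbert--Schmidt inner product. Pairing with $M$ gives $\norm{\Delta_\Ob(M)}_2^2+\norm{\Delta_\Pb(M)}_2^2=2\norm M_2^2$, which forces $\Delta_\Ob(M)=M$. Hence $[\Ob^2,\Pb]=2[\Ob,M]=0$.
\\

\noindent\underline{(c)$\implies$(d)}: As $\mathfrak S$ consists of Hermitian operators, $\HH_A$ is an orthogonal sum of minimal invariant subspaces. On the summand labeled $\alpha$, every $\Ob^2$ is a scalar by Schur's lemma, so by polarization $\Ob\circ\Pb$ is a scalar $g_\alpha(\Ob,\Pb)$. The form $g_\alpha$ is an inner product on the space of restricted operators, and any orthonormal basis of this space satisfies the Clifford relations.
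\\

\noindent\underline{(d)$\implies$(a)}: Here $\Ob\circ\Pb=\sum_\alpha g_\alpha(\Ob,\Pb)\Pi_\alpha$, with each $g_\alpha$ symmetric, bilinear and positive semidefinite. This operator commutes with $\Ob$, so it is fixed by $\Delta_\Ob$. Lemma~\ref{L1} then gives the stated formula for $\E_\rho$, which is symmetric.

\section{Concluding remarks}
We have shown that the link between temporal correlations and Euclidean geometry survives errors, in every dimension $d$. Approximately Euclidean correlations in time guarantee a state with equally accurate Euclidean correlations between two systems, along with an encoded Clifford representation in each. For fixed $d$ and small error they also place the probe near a Clifford probe, but this last conclusion fails when the error is fixed and $d$ is large.

Two questions remain open. Theorems~\ref{T2} and~\ref{T3} locate the error at which closeness to a Clifford probe breaks down between orders $d^{-1}$ and $d^{-1/4}$, and we have not determined the exponent. We also do not know whether the recorded reflections in Theorem~\ref{T1}(ii) can be avoided.

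\begin{thebibliography}{99}
\bibitem{BTCV} \v{C}.~Brukner, S.~Taylor, S.~Cheung and V.~Vedral, \emph{Quantum entanglement in time}, arXiv:quant-ph/0402127.
\bibitem{Fritz} T.~Fritz, \emph{Quantum correlations in the temporal CHSH scenario}, New J. Phys. \textbf{12}, 083055 (2010).
\bibitem{FV} J.~Fullwood and V.~Vedral, \emph{Geometry from quantum temporal correlations}, arXiv:2502.13293.
\bibitem{CRSV} R.~Chao, B.~W.~Reichardt, C.~Sutherland and T.~Vidick, \emph{Overlapping qubits}, arXiv:1701.01062.
\bibitem{Tsirelson} B.~S.~Tsirelson, \emph{Quantum analogues of the Bell inequalities. The case of two spatially separated domains}, J. Soviet Math. \textbf{36}, 557 (1987).
\bibitem{Slofstra} W.~Slofstra, \emph{Lower bounds on the entanglement needed to play XOR non-local games}, J. Math. Phys. \textbf{52}, 102202 (2011).
\bibitem{KMSW} A.~Kulpe, G.~Malavolta, S.~Schmidt and M.~Walter, \emph{The Grothendieck game and self-testing continuous groups}, arXiv:2610.06755.
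\bibitem{MV} P.~McKenney and A.~Vignati, \emph{Ulam stability for some classes of $C^*$-algebras}, arXiv:1601.05445.
\bibitem{FP} J.~Fullwood and A.~J.~Parzygnat, \emph{Operator representation of spatiotemporal quantum correlations}, arXiv:2405.17555.
\bibitem{VW} C.~Vafa and E.~Witten, \emph{Eigenvalue inequalities for fermions in gauge theories}, Commun. Math. Phys. \textbf{95}, 257 (1984).
\bibitem{Llarull} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310}, 55 (1998).
\bibitem{Herzlich} M.~Herzlich, \emph{Extremality for the Vafa--Witten bound on the sphere}, arXiv:math/0407530.
\bibitem{Witten} E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17}, 661 (1982).
\bibitem{Atiyah} M.~F.~Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. \textbf{19}, 113 (1968).
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976).
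\bibitem{ALP} J.~F.~Adams, P.~D.~Lax and R.~S.~Phillips, \emph{On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. \textbf{16}, 318 (1965).
\bibitem{Teleport} C.~H.~Bennett \emph{et al.}, \emph{Teleporting an unknown quantum state via dual classical and Einstein--Podolsky--Rosen channels}, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{Hudson} R.~L.~Hudson, \emph{A quantum-mechanical central limit theorem for anti-commuting observables}, J. Appl. Probab. \textbf{10}, 502 (1973).
\bibitem{Berg} I.~D.~Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. \textbf{21}, 377 (1975).
\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group}, Ann. of Math. \textbf{162}, 711 (2005).
\end{thebibliography}

\end{document}
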